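\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,{\rm d}}

\title[A short proof of the Hardy--CLR inequality]{A short proof of the Cwikel--Lieb--Rozenblum type inequality for the Hardy--Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bound of Duong, Frank, Le, Nam and Nguyen on the number of negative eigenvalues of $-\Delta-(d-2)^2/(4|x|^2)-W(x)$. One radial change of variables reduces it to the classical Cwikel--Lieb--Rozenblum inequality, written on the sphere $\Sph^d$, and yields an explicit constant. We also give a short proof of the fractional analogue, with additive constant equal to $1$.
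\end{abstract}

\maketitle

\section{Introduction and Main Results}

In dimensions $d\ge3$, the number of negative eigenvalues of a Schr\"odinger operator on $L^2(\R^d)$ is controlled by the Cwikel--Lieb--Rozenblum (CLR) inequality \cite{Cw,Li,Ro}
\begin{equation}\label{eq:CLR}
N(0,-\Delta-V)\le L_d\int_{\R^d}V(x)_+^{\frac d2}\dd x ,
\end{equation}
where $L_d$ depends only on $d$; see \cite{FLW} for background. This note is about what remains of \eqref{eq:CLR} when $-\Delta$ is replaced by the critical Hardy operator
$$
\cL=-\Delta-\frac{(d-2)^2}{4|x|^2}\ge0 .
$$

Ekholm and Frank \cite{EF} showed that the Lieb--Thirring inequalities for positive eigenvalue moments survive this replacement. The bound \eqref{eq:CLR} does not, since every nontrivial $W\ge0$ creates a negative eigenvalue of $\cL-W$. Sobolev's inequality fails for $\cL$ as well, but Filippas and Tertikas \cite{FT} recovered it in a ball at the price of a logarithmic weight. The corresponding eigenvalue bound on the whole space is due to Duong, Frank, Le, Nam and Nguyen \cite{DFLNN}. We prove it in the following form.

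\begin{theorem}[CLR type bound for $\cL$]\label{thm:local}
Let $d\ge3$ and let $L_d$ be the constant in \eqref{eq:CLR}. For every real-valued potential $W$,
\begin{equation}\label{eq:main}
N(0,\cL-W)\le 1+\Big(\frac{d+2}{4}\Big)^{\frac d2}L_d\int_{\R^d}W(x)_+^{\frac d2}\big(1+(d-2)|\ln|x||\big)^{d-1}\dd x .
\end{equation}
\end{theorem}

As in \cite{DFLNN}, the operator $\cL-W$ is the Friedrichs extension from $C_c^\infty(\R^d\setminus\{0\})$. It is bounded below when the integral is finite (Remark \ref{rem:below}). Since $1+(d-2)|\ln|x||\le(d-2)(1+|\ln|x||)$, we obtain \cite[Theorem 1]{DFLNN} with the constant $C_d=(\frac{d+2}4)^{d/2}(d-2)^{d-1}L_d$.

The only earlier proofs known to us are those in \cite{DFLNN}. The main one applies \eqref{eq:CLR} to the non-radial functions and cuts the radial ones at $|x|=1$. Inside the ball it combines a pointwise estimate for orthonormal systems, obtained from Bessel expansions, with a Hardy inequality with remainder, the Hoffmann-Ostenhof inequality and duality. The exterior is handled by inversion. A second approach in \cite{DFLNN} passes from a weighted Sobolev inequality to a CLR bound by the abstract method of \cite{FLS2}, and then localizes.

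Our proof needs none of this splitting, and \eqref{eq:CLR} is its only deep input. We map $\R^d\setminus\{0\}$ onto the sphere $\Sph^d$ minus its poles in such a way that the form of $\cL$ dominates the Dirichlet integral of $\Sph^d$. The logarithmic weight in \eqref{eq:main} then comes from the Jacobian, and the number $1$ from the constant function on $\Sph^d$.

Radial substitutions have been used for $\cL$ before, and two papers are particularly close. Adimurthi, Filippas and Tertikas \cite{AFT} found the best constant in the inequality of \cite{FT} by mapping a ball to a ball so that the radial energies agree and the angular energy decreases. We borrow this comparison from them. Lundholm \cite{Lu} combined a logarithmic substitution with \eqref{eq:CLR} to get a bound with the weight $(\ln|x|)^{d-1}$ for the Dirichlet problem in $\{|x|>e\}$, with an extra term added to the potential when $d\ge4$. What we add is the choice of the sphere as the target. It accommodates the origin and infinity at once, so that no boundary condition or cut-off is needed.

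We turn to the fractional case. For $d\ge1$ and $0<s<\min(1,d/2)$, let
$$
\cL_s=(-\Delta)^s-\frac{\mathcal C_{s,d}}{|x|^{2s}}\ge0,\qquad \mathcal C_{s,d}=2^{2s}\,\frac{\Gamma(\frac{d+2s}4)^2}{\Gamma(\frac{d-2s}4)^2}.
$$
The next bound was also proved in \cite{DFLNN}, with an unspecified constant in place of the first term $1$.

\begin{theorem}[CLR type bound for $\cL_s$]\label{thm:frac}
Let $d\ge1$ and $0<s<\min(1,d/2)$. There is a constant $C_{s,d}$ such that, for every real-valued potential $W$,
$$
N(0,\cL_s-W)\le1+C_{s,d}\int_{\R^d}W(x)_+^{\frac d{2s}}(1+|\ln|x||)^{\frac{d-s}s}\dd x .
$$
\end{theorem}

The argument in \cite{DFLNN} rests on Tzirakis' Hardy--Sobolev inequality \cite{Tz}, on \cite{FLS2} and on a nonlocal localization estimate. We instead split off a one-dimensional problem, in the spirit of Solomyak \cite{So} and Birman--Laptev \cite{BL}, by taking a local average in the variable $\ln|x|$. We quote two results: the ground state representation \eqref{eq:GSR} below, and the fractional CLR inequality (see \cite{Cw,Fr})
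\begin{equation}\label{eq:CLRs}
N(0,(-\Delta)^s-V)\le L_{s,d}\int_{\R^d}V(x)_+^{\frac d{2s}}\dd x,\qquad 0<s<d/2 .
\end{equation}

Throughout, we work with quadratic forms. We write $N(q)$ for the supremum of the dimensions of the subspaces on which a form $q$ is negative definite. By Glazman's lemma \cite[Theorem 1.25]{FLW}, $N(0,A)$ equals $N(q)$ when $q$ is the form of $A$ on a form core. By linear algebra, $N$ is additive under direct sums, and it drops by at most $k$ on passing to a subspace of codimension $k$. Moreover, $N(q)\le N(q')$ whenever $q'[Tu]\le c\,q[u]$ for all $u$, with $T$ linear and $c>0$. In particular, in both theorems we may assume that $W\ge0$, and of course that the integral is finite.

Section \ref{sec:local} contains the proof of Theorem \ref{thm:local}. Section \ref{sec:nonlocal} is independent of it and contains the proof of Theorem \ref{thm:frac}.

\section{Local Case}\label{sec:local}

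Let $\cD$ be the space of smooth functions on $\Sph^d$ that vanish near the two poles, and let ${\rm d}\xi$ be the surface measure.

\subsection{CLR Inequality on the Sphere}
Bounds of the following kind are well known on closed manifolds (see, e.g., \cite{HPP}). On the sphere it suffices to apply the standard stereographic projection.

\begin{lemma}\label{lem:sphere}
Let $0\le V\in L^{d/2}(\Sph^d)$. The form $q_V[v]=\int_{\Sph^d}(|\nabla v|^2-V|v|^2)\dd\xi$ on $\cD$ satisfies
$$
N(q_V)\le1+\kappa^{\frac d2}L_d\int_{\Sph^d}V^{\frac d2}\dd\xi,\qquad \kappa=\frac{d+2}4 .
$$
\end{lemma}

\begin{proof}
Stereographic projection from a pole identifies the metric of $\Sph^d$ with $J^2|{\rm d}y|^2$ on $\R^d$, where $J=2/(1+|y|^2)$. Thus ${\rm d}\xi=J^d\dd y$. The function $h=J^{(d-2)/2}$ solves $-\Delta h=\frac{d(d-2)}4J^2h$. Hence, for $v\in\cD$ and $f=hv\in C_c^\infty(\R^d)$, an integration by parts gives
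$$
\int_{\R^d}|\nabla f|^2\dd y=\int_{\Sph^d}\Big(|\nabla v|^2+\frac{d(d-2)}4|v|^2\Big)\dd\xi .
$$
The first nonzero eigenvalue of $-\Delta_{\Sph^d}$ is $d$. So on the hyperplane $\int_{\Sph^d}v\dd\xi=0$ the right side is at most $\kappa\int_{\Sph^d}|\nabla v|^2\dd\xi$, and there
$$
\int_{\R^d}\big(|\nabla f|^2-\kappa J^2V|f|^2\big)\dd y\le\kappa\,q_V[v].
$$
Therefore $N(q_V)\le1+N(0,-\Delta-\kappa J^2V)$. Now apply \eqref{eq:CLR} and use $(J^2V)^{d/2}\dd y=V^{d/2}\dd\xi$.
\end{proof}

\subsection{Change of Variables}
For $\omega\in\Sph^{d-1}$ and $|\theta|<\pi/2$ we identify the points
\begin{equation}\label{eq:map}
x=e^t\omega\in\R^d\setminus\{0\}\quad\text{and}\quad\xi=(\omega\cos\theta,\sin\theta)\in\Sph^d,
\qquad\text{where}\quad t=\int_0^\theta\frac{{\rm d}\alpha}{\cos^{d-1}\alpha}.
\end{equation}
Since the integral diverges at $\pm\pi/2$, this is a diffeomorphism of $\R^d\setminus\{0\}$ onto $\Sph^d$ minus the poles. With $c=\cos\theta$, we have
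\begin{equation}\label{eq:jac}
\partial_\theta=c^{1-d}\partial_t,\qquad {\rm d}x=|x|^d\dd t\dd\omega,\qquad {\rm d}\xi=c^{d-1}\dd\theta\dd\omega=c^{2d-2}\dd t\dd\omega .
\end{equation}

\begin{lemma}\label{lem:change}
For $u\in C_c^\infty(\R^d\setminus\{0\})$ and $W\ge0$, put
$$
v(\xi)=|x|^{\frac{d-2}2}u(x),\qquad V(\xi)=c^{2-2d}|x|^2W(x).
$$
Then $v\in\cD$, and
\begin{gather}
\int_{\Sph^d}|\nabla v|^2\dd\xi\le\langle u,\cL u\rangle,\qquad \int_{\Sph^d}V|v|^2\dd\xi=\int_{\R^d}W|u|^2\dd x,\label{eq:forms}\\
\int_{\Sph^d}V^{\frac d2}\dd\xi\le\int_{\R^d}W^{\frac d2}\big(1+(d-2)|\ln|x||\big)^{d-1}\dd x.\label{eq:weight}
\end{gather}
\end{lemma}

\begin{proof}
We have $|\nabla u|^2\dd x=(|\partial_tv-\frac{d-2}2v|^2+|\nabla_\omega v|^2)\dd t\dd\omega$ and $|x|^{-2}|u|^2\dd x=|v|^2\dd t\dd\omega$. The cross term in the square integrates to zero, so
$$
\langle u,\cL u\rangle=\iint\big(|\partial_tv|^2+|\nabla_\omega v|^2\big)\dd t\dd\omega .
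$$
On the sphere, $|\nabla v|^2=|\partial_\theta v|^2+c^{-2}|\nabla_\omega v|^2$, and \eqref{eq:jac} gives
$$
\int_{\Sph^d}|\nabla v|^2\dd\xi=\iint\big(|\partial_tv|^2+c^{2d-4}|\nabla_\omega v|^2\big)\dd t\dd\omega .
$$
As $c\le1$, the inequality in \eqref{eq:forms} follows. Again by \eqref{eq:jac},
$$
V|v|^2\dd\xi=W|u|^2\dd x,\qquad V^{\frac d2}\dd\xi=(c^{2-d})^{d-1}W^{\frac d2}\dd x .
$$
Finally, $c^{2-d}=1$ at $t=0$ and $\partial_t(c^{2-d})=(d-2)\sin\theta$. Hence $c^{2-d}\le1+(d-2)|t|$, which is \eqref{eq:weight} because $t=\ln|x|$.
\end{proof}

\subsection{Conclusion of Theorem \ref{thm:local}}
By \eqref{eq:forms} we have $q_V[v]\le\langle u,(\cL-W)u\rangle$, so $N(0,\cL-W)\le N(q_V)$. Lemma \ref{lem:sphere} and \eqref{eq:weight} now give \eqref{eq:main}.\qed

\begin{remark}[Semiboundedness]\label{rem:below}
Let $I(W)$ be the integral in \eqref{eq:main}, and let $\Omega\subset\Sph^d$ be the image of $\{1<|x|<2\}$. By H\"older's inequality, the Sobolev--Poincar\'e inequality on $\Sph^d$ and Lemma \ref{lem:change},
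$$
\int_{\R^d}W|u|^2\dd x\lesssim_d\|V\|_{d/2}\Big(\int_{\Sph^d}|\nabla v|^2\dd\xi+\int_\Omega|v|^2\dd\xi\Big)\lesssim_d I(W)^{\frac2d}\big(\langle u,\cL u\rangle+\|u\|_2^2\big).
$$
Apply this to $(W-k)_+$ and let $k\to\infty$. It follows that $W$ is infinitesimally form bounded with respect to $\cL$, which justifies the Friedrichs extension.
\end{remark}

\begin{remark}[Dirichlet problem in a ball]
If $u$ is supported in the open unit ball, then $v$ is supported in the open southern hemisphere. Its odd extension has mean zero, so $\int|\nabla v|^2\ge d\int|v|^2$ holds without passing to a hyperplane. Thus \eqref{eq:main} holds in the ball without the term $1$, a fact also observed in \cite{DFLNN}.
\end{remark}

\section{Nonlocal Case}\label{sec:nonlocal}

In this section $p=d/(2s)>1$. We write $z=(t,\omega)$ and $z'=(t',\omega')$ for points of $Z=\R\times\Sph^{d-1}$, and ${\rm d}z={\rm d}t\dd\omega$. For $d=1$, the sphere $\Sph^0=\{\pm1\}$ carries the counting measure.

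\subsection{Averaging}
For $u\in C_c^\infty(\R^d\setminus\{0\})$ let $v=|x|^{(d-2s)/2}u$. The ground state representation of Frank, Lieb and Seiringer \cite[Proposition 4.1]{FLS1} states that, with a constant $a_{s,d}>0$,
\begin{equation}\label{eq:GSR}
\langle u,\cL_su\rangle=a_{s,d}\int_{\R^d}\int_{\R^d}\frac{|v(x)-v(y)|^2}{|x-y|^{d+2s}}\,\frac{{\rm d}x\dd y}{(|x||y|)^{(d-2s)/2}} .
\end{equation}
We regard $v$ as a function on $Z$ through $x=e^t\omega$. Since $|e^t\omega-e^{t'}\omega'|^2=e^{t+t'}(2\cosh(t-t')-2\omega\cdot\omega')$, the right side of \eqref{eq:GSR} equals
$$
\cE[v]=a_{s,d}\int_Z\int_Z\frac{|v(z)-v(z')|^2}{(2\cosh(t-t')-2\omega\cdot\omega')^{(d+2s)/2}}\dd z\dd z' .
$$
Fix $0\le\phi\in C_c^\infty(-1,1)$ with $\int_Z\phi(t)\dd z=1$, and define
$$
g(t)=\int_Z\phi(t-t')v(z')\dd z',\qquad u_1(x)=u(x)-|x|^{-\frac{d-2s}2}g(\ln|x|).
$$
Then $g\in C_c^\infty(\R)$ and $u_1\in C_c^\infty(\R^d\setminus\{0\})$ depend linearly on $u$.

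\begin{lemma}\label{lem:average}
There is a constant $A=A(s,d)>0$ such that
$$
\langle u_1,(-\Delta)^su_1\rangle+\int_\R|g'|^2\dd t\le A\,\langle u,\cL_su\rangle .
$$
\end{lemma}

\begin{proof}
The form $\cE$ is convex and invariant under translations in $t$ and under $O(d)$ acting on $\omega$. As $g$ is an average of images of $v$ under these symmetries, $\cE[g]\le\cE[v]$. Hence $\cE[v-g]\le4\cE[v]$, and \eqref{eq:GSR} applied to $u_1$ gives
$$
\langle u_1,(-\Delta)^su_1\rangle\le4\cE[v]+\mathcal C_{s,d}\int_Z|v-g|^2\dd z .
$$
Next, by the normalization of $\phi$ and because $\int\phi'=0$,
$$
v(z)-g(t)=\int_Z\phi(t-t')\big(v(z)-v(z')\big)\dd z',\qquad g'(t)=\int_Z\phi'(t-t')\big(v(z')-v(z)\big)\dd z' .
$$
The Cauchy--Schwarz inequality now yields
$$
\int_Z\big(|v-g|^2+|g'|^2\big)\dd z\lesssim_d\iint_{|t-t'|<1}|v(z)-v(z')|^2\dd z\dd z'\lesssim_{s,d}\cE[v],
$$
since $2\cosh(t-t')-2\omega\cdot\omega'\le6$ for $|t-t'|<1$.
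\end{proof}

\subsection{One-Dimensional Bound}
The following estimate goes back, with a better constant, to Glaser, Martin, Grosse and Thirring \cite{GMGT}. We include the short proof.

\begin{lemma}\label{lem:1d}
Let $p>1$ and $0\le U\in L^1_{\rm loc}(\R)$. The form $b_U[g]=\int_\R(|g'|^2-U|g|^2)\dd t$ on $C_c^\infty(\R)$ satisfies
$$
N(b_U)\le1+\mu(\R),\qquad\text{where}\quad \mu(I)=4^{p-1}\int_I|t|^{2p-1}U^p\dd t .
$$
\end{lemma}

\begin{proof}
Let $I\subset(0,\infty)$ be an interval with left endpoint $a$. Let $g$ be smooth with $g(a)=0$ and $D=\int_I|g'|^2\dd t<\infty$. Then $|g(t)|^2\le tD$ on $I$ by the Cauchy--Schwarz inequality, and $\int_It^{-2}|g|^2\le\int_I(t-a)^{-2}|g|^2\le4D$ by Hardy's inequality. So H\"older's inequality gives
\begin{equation}\label{eq:interval}
\int_IU|g|^2\dd t=\int_It^{2-\frac1p}U\Big(\frac{|g|^2}{t}\Big)^{\frac1p}\Big(\frac{|g|^2}{t^2}\Big)^{1-\frac1p}\dd t\le\mu(I)^{\frac1p}\int_I|g'|^2\dd t .
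\end{equation}
By reflection, \eqref{eq:interval} also holds for $I\subset(-\infty,0)$ if $g$ vanishes at the right endpoint. If $\mu(\R)<\infty$, we can cut $\R$ at $0$ and at no more than $\mu(\R)$ further points into intervals with $\mu(I)\le1$. By \eqref{eq:interval}, $b_U\ge0$ on the functions vanishing at all these points, and they form a subspace of codimension at most $1+\mu(\R)$.
\end{proof}

\subsection{Conclusion of Theorem \ref{thm:frac}}
Put $U(t)=e^{2st}\int_{\Sph^{d-1}}W(e^t\omega)\dd\omega$. The definition of $u_1$ gives
\begin{equation}\label{eq:pot}
\int_{\R^d}W|u|^2\dd x\le2\int_{\R^d}W|u_1|^2\dd x+2\int_\R U|g|^2\dd t .
\end{equation}
Together with Lemma \ref{lem:average}, this shows that
$$
\big\langle u_1,((-\Delta)^s-2AW)u_1\big\rangle+b_{2AU}[g]\le A\,\langle u,(\cL_s-W)u\rangle .
$$
Consequently, by \eqref{eq:CLRs} and Lemma \ref{lem:1d},
\begin{align*}
N(0,\cL_s-W)&\le N(0,(-\Delta)^s-2AW)+N(b_{2AU})\\
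&\le1+(2A)^p\Big(L_{s,d}\int_{\R^d}W^p\dd x+4^{p-1}\int_\R|t|^{2p-1}U^p\dd t\Big).
\end{align*}
By H\"older's inequality on $\Sph^{d-1}$ and $2sp=d$, the last integral is at most
$$
|\Sph^{d-1}|^{p-1}\int_{\R^d}W^p\,|\ln|x||^{2p-1}\dd x .
$$
Since $2p-1=(d-s)/s$, the theorem follows.\qed

\begin{remark}[Semiboundedness]
Let $I_s(W)$ be the integral in Theorem \ref{thm:frac}. In \eqref{eq:pot}, estimate the first term on the right by the H\"older and fractional Sobolev inequalities. For the second, apply \eqref{eq:interval} to $g-g(0)$ on both half-lines, and use $|g(0)|\lesssim_{s,d}\|u\|_2$ and $\int_\R U\dd t\lesssim_{s,d}I_s(W)^{1/p}$. With Lemma \ref{lem:average} we get
$$
\int_{\R^d}W|u|^2\dd x\lesssim_{s,d}I_s(W)^{\frac1p}\big(\langle u,\cL_su\rangle+\|u\|_2^2\big).
$$
As in Remark \ref{rem:below}, it follows that $\cL_s-W$ is bounded below and has a Friedrichs extension.
\end{remark}

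\begin{thebibliography}{99}

\bibitem{AFT} Adimurthi, S. Filippas and A. Tertikas, On the best constant of Hardy--Sobolev inequalities, \emph{Nonlinear Anal.} 70 (2009), 2826--2833; arXiv:0911.0948.

\bibitem{BL} M. Sh. Birman and A. Laptev, The negative discrete spectrum of a two-dimensional Schr\"odinger operator, \emph{Comm. Pure Appl. Math.} 49 (1996), 967--997.

\bibitem{Cw} M. Cwikel, Weak type estimates for singular values and the number of bound states of Schr\"odinger operators, \emph{Ann. of Math.} 106 (1977), 93--100.

\bibitem{DFLNN} G. K. Duong, R. L. Frank, T. M. T. Le, P. T. Nam and P.-T. Nguyen, Cwikel--Lieb--Rozenblum type inequalities for Hardy--Schr\"odinger operator, arXiv:2312.16482.

\bibitem{EF} T. Ekholm and R. L. Frank, On Lieb--Thirring inequalities for Schr\"odinger operators with virtual level, \emph{Comm. Math. Phys.} 264 (2006), 725--740.

\bibitem{FT} S. Filippas and A. Tertikas, Optimizing improved Hardy inequalities, \emph{J. Funct. Anal.} 192 (2002), 186--233.

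\bibitem{Fr} R. L. Frank, Cwikel's theorem and the CLR inequality, \emph{J. Spectr. Theory} 4 (2014), 1--21.

\bibitem{FLW} R. L. Frank, A. Laptev and T. Weidl, \emph{Schr\"odinger Operators: Eigenvalues and Lieb--Thirring Inequalities}, Cambridge University Press, 2023.

\bibitem{FLS1} R. L. Frank, E. H. Lieb and R. Seiringer, Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators, \emph{J. Amer. Math. Soc.} 21 (2008), 925--950.

\bibitem{FLS2} R. L. Frank, E. H. Lieb and R. Seiringer, Equivalence of Sobolev inequalities and Lieb--Thirring inequalities, in \emph{XVIth International Congress on Mathematical Physics}, World Scientific, 2010, 523--535.

\bibitem{GMGT} V. Glaser, A. Martin, H. Grosse and W. Thirring, A family of optimal conditions for the absence of bound states in a potential, in \emph{Studies in Mathematical Physics}, Princeton University Press, 1976, 169--194.

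\bibitem{HPP} E. Humbert, R. Petrides and B. Premoselli, A Weyl law for conformal eigenvalues and Cwikel--Lieb--Rozenblum inequalities on manifolds, arXiv:2612.12858.

\bibitem{Li} E. H. Lieb, Bounds on the eigenvalues of the Laplace and Schroedinger operators, \emph{Bull. Amer. Math. Soc.} 82 (1976), 751--753.

\bibitem{Lu} D. Lundholm, Some spectral bounds for Schr\"odinger operators with Hardy-type potentials, arXiv:0911.3386.

\bibitem{Ro} G. V. Rozenblum, Distribution of the discrete spectrum of singular differential operators, \emph{Soviet Math. (Iz. VUZ)} 20 (1976), 63--71.

\bibitem{So} M. Solomyak, Piecewise-polynomial approximation of functions from $H^\ell((0,1)^d)$, $2\ell=d$, and applications to the spectral theory of the Schr\"odinger operator, \emph{Israel J. Math.} 86 (1994), 253--275.

\bibitem{Tz} K. Tzirakis, Sharp trace Hardy--Sobolev inequalities and fractional Hardy--Sobolev inequalities, \emph{J. Funct. Anal.} 270 (2016), 4513--4539.

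\end{thebibliography}

\end{document}
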